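\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[A two-sided combinatorial formula]
{A two-sided combinatorial formula for non-symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Scal}{{\mathcal S}}

\begin{document}

\begin{abstract}
We extend the Haglund--Haiman--Loehr formula for $E_\mu(x;q,t)$ from
compositions to arbitrary integer weights. The new formula is positive,
and the identity relating a diagram to its complement holds in it term by
term. This answers a question of Haglund, Haiman and Loehr. The same
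method gives, for every reduced irreducible root system, a positive
formula that requires no choice of reduced word, respects all diagram
automorphisms, and is never longer than the Ram--Yip formula.
\end{abstract}

\maketitle

\section{Introduction}

Haglund, Haiman and Loehr \cite[Theorem 3.5.1]{HHL} expressed the
non-symmetric Macdonald polynomial $E_\mu(x;q,t)$, for $\mu\in\NN^n$, as a
sum over non-attacking fillings. Their formula is positive, and it is
canonical in the sense that no reduced word has to be chosen. However, it
conceals a basic symmetry. If $\mu_i+\nu_{n+1-i}=r$ for all $i$, then
\begin{equation}\label{e:complement}
E_\mu(x_1,\ldots,x_n)=(x_1\cdots x_n)^r\,E_\nu(x_n^{-1},\ldots,x_1^{-1}),
\end{equation}
but the fillings of $\mu$ and $\nu$ do not correspond, even when
$\mu=\nu$. In \cite[\S3.5]{HHL} they asked for a combinatorial formula
that exhibits \eqref{e:complement} directly. They also raised the problem
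of extending their theory to other root systems.

Here we give a positive formula for $E_\mu$, for all $\mu\in\ZZ^n$, which
treats positive and negative parts alike. For $\mu\in\NN^n$ its terms are
exactly those of \cite{HHL}, and \eqref{e:complement} comes from
reflecting each term in a mirror. For some families of weights it is
exponentially shorter than the formula of \cite{HHL} applied to either
side of \eqref{e:complement}. We also obtain a canonical positive formula
with the corresponding symmetry for every reduced irreducible root system.

The closest earlier work is the alcove walk formula of Ram and Yip
\cite{RY}, which holds in all types but depends on a reduced word. Lenart
\cite{Len} and Guo and Ram \cite{GR} showed how alcove walks of type $A$
compress to fillings, and Colmenarejo, Gagnon and Ram \cite{CGR} carried
out a compression for Koornwinder polynomials. Ferreira \cite{Fer} and
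Alexandersson \cite{Ale} extended the formula of \cite{HHL} to permuted
basements. Shorter sums have been found by Corteel, Mandelshtam and
Williams \cite{CMW}, Jin and Lin \cite{JL}, and Stewart \cite{Ste}; like
\cite{HHL}, these are built on the diagram of a composition. To our
knowledge, none of these formulas exhibits \eqref{e:complement}. For
alcove walks it already fails at $\mu=(0,1,2)$, whichever reduced word is
used (\S\ref{ss:example}).

The proof starts from the recurrence of Knop \cite{Kno} and Sahi
\cite{Sah}, and uses two local identities. The first moves one column past
a run of equal columns. It goes back to Knop and Sahi \cite{KS} in the
Jack case, and is essentially the compression used in \cite{GR}. The
second, which we believe to be new, moves two columns through a run from
opposite sides without favoring either.

We set up notation in \S\ref{s:defs}. The main theorem is stated in
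\S\ref{s:formula} and proved in \S\ref{s:proof}. In \S\ref{s:compare} we
compare numbers of terms, and in \S\ref{s:roots} we treat other root
systems. An appendix lists some small cases.

\section{Notation and definitions}\label{s:defs}

\subsection{Non-symmetric Macdonald polynomials}

We follow the conventions of \cite[\S2.1]{HHL}. The Hecke algebra acts on
Laurent polynomials by
\[
T_ig=tg+\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}\,(s_ig-g)\qquad(1\le i<n).
\]
As operators, $(T_i-t)(T_i+1)=0$ and $T_ix_iT_i=tx_{i+1}$. For
$\mu\in\ZZ^n$, the {\it rank} of the $i$-th part is
\[
\rk_i=|\{j:\mu_j<\mu_i\}|+|\{j\le i:\mu_j=\mu_i\}|.
\]
Put $\pi(\mu)=(\mu_n+1,\mu_1,\ldots,\mu_{n-1})$. All we need to know about
the polynomials $E_\mu$ is that $E_0=1$ and
\begin{align}
E_\mu&=\Bigl(T_i+\frac{1-t}{1-q^{\mu_{i+1}-\mu_i}t^{\rk_{i+1}-\rk_i}}\Bigr)
E_{s_i(\mu)}&&\text{if }\mu_i<\mu_{i+1},\label{e:KS1}\\
T_iE_\mu&=tE_\mu&&\text{if }\mu_i=\mu_{i+1},\label{e:KS2}\\
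E_{\pi(\mu)}&=t^{1-\rk_n}\,x_1T_1\cdots T_{n-1}E_\mu.\label{e:KS3}
\end{align}
See \cite{Kno}, \cite{Sah}, \cite{GR}. Equation \eqref{e:KS3} combines the
usual Knop--Sahi relation
$E_{\pi(\mu)}=q^{\mu_n}x_1E_\mu(x_2,\ldots,x_n,x_1/q)$ with Cherednik's
eigenvalue equation
\[
T_1\cdots T_{n-1}E_\mu=q^{\mu_n}t^{\rk_n-1}E_\mu(x_2,\ldots,x_n,x_1/q).
\]

\subsection{States}

A {\it state} $s=(\mu,\sigma)$ is a row of $n$ columns, the $i$-th having
{\it height} $\mu_i\in\ZZ$, rank $\rk_i$ and {\it label} $\sigma_i$, where
$\sigma\in S_n$. A {\it run} is a non-empty set of adjacent columns of
equal height; it need not be maximal. The ranks in a run are consecutive.
To each state we attach the permuted basement polynomial
\[
E(s)=E_\mu^\sigma=t^{-\iota(s)}\,T_\sigma E_\mu,\qquad
\iota(s)=|\{i<j:\rk_i<\rk_j,\ \sigma_i>\sigma_j\}|.
\]
In particular, $E_\mu^{\mathrm{id}}=E_\mu$. Let $\tau$ be the word that
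lists the labels in increasing order of rank. Checking each pair of
columns gives
\begin{equation}\label{e:iota}
2\iota(s)=\inv(\sigma)+\inv(\tau)-\inv(\rk),
\end{equation}
where $\inv$ counts the inversions of a word.

The {\it mirror image} of a state, with respect to an integer $r$, is
obtained by reversing the order of the columns, replacing each height $h$
by $r-h$, and replacing each label $a$ by $\bar a=n+1-a$. This changes
each rank $k$ to $n+1-k$.

\subsection{Arcs}\label{ss:arcs}

We write $\chi(P)$ for the truth value of a statement $P$. For distinct
labels, put $\chi(a,z,b)=1$ if $a<z<b$ or $z<b<a$ or $b<a<z$, and
$\chi(a,z,b)=0$ otherwise. Then
\begin{equation}\label{e:chi}
\chi(a,z,b)=\chi(a>b)+\chi(b>z)-\chi(a>z).
\end{equation}

Let $A$ and $B$ be runs in a state, with $B$ taller than $A$ by $d\ge1$.
Let $I$ be the set of labels of the columns whose ranks lie strictly
between those of $A$ and those of $B$. For distinct $a,b\notin I$, define
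\begin{equation}\label{e:local}
\begin{gathered}
\zeta=q^dt^{|I|},\qquad \gamma=\frac{1-t}{1-t\zeta},\qquad
\omega(a,b)=q^{d\,\chi(a>b)}\prod_{z\in I}t^{\chi(a,z,b)},\\
f(a,b)=\gamma\,\omega(a,b),\qquad f(a,a)=1.
\end{gathered}
\end{equation}
We call these the {\it data of the pair} $(A,B)$.

To picture $\omega$, place $1,\ldots,n$ clockwise on a circle. Put a mark
$t$ at each element of $I$ and a mark $q^d$ between $n$ and $1$. Then
$\omega(a,b)$ is the product of the marks on the clockwise arc from $a$ to
$b$, and $\zeta$ is the product of all the marks. Hence, for distinct
$a,z,b\notin I$,
\begin{equation}\label{e:arcs}
\omega(a,z)\,\omega(z,b)=\zeta^{1-\chi(a,z,b)}\,\omega(a,b).
\end{equation}

\section{The combinatorial formula}\label{s:formula}

The terms of our formula record the ways in which labels can be exchanged
while $\mu$ is leveled by a fixed sequence of moves. We first define the
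moves, and then the sequence.

\subsection{Moves}\label{ss:moves}

A move changes the sequence of heights in a prescribed way. It has one or
more {\it outcomes}, each consisting of a new state and a weight. Below,
$U$ is a column with label $b$, $L$ is a column with label $a$, and $R$ is
a run of $m$ columns with set of labels $Z$. In a pass or crossing, the
labels not taken by $U$ or $L$ are placed on $R$ in increasing order.

\smallskip
{\it Passes.} If $R$ is immediately followed by a taller column $U$, we
may replace $RU$ by $UR$. The column $U$ takes any label
$b'\in Z\cup\{b\}$, with weight $f(b',b)$, computed for the pair $(R,U)$.

Likewise, if $R$ is immediately preceded by a shorter column $L$, we may
replace $LR$ by $RL$. The column $L$ takes any label $a'\in Z\cup\{a\}$,
with weight $f(a,a')$, computed for $(L,R)$. When $m=1$, the two kinds of
pass are the same move.

\smallskip
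{\it Crossings.} If $L,R,U$ are adjacent in this order and have strictly
increasing heights, we may replace $LRU$ by $URL$. Use subscripts $-$ and
$+$ for the data of $(L,R)$ and $(R,U)$. The columns $L$ and $U$ take any
distinct labels $a',b'\in Z\cup\{a,b\}$, respectively. If
$(a',b')\ne(b,a)$, there is one such outcome, of weight
\begin{equation}\label{e:cross1}
f_-(a,a')\,f_+(b',b).
\end{equation}
If $(a',b')=(b,a)$, there are $m+1$ outcomes, indexed by $j=0,\ldots,m$.
With $p=\sum_{z\in Z}\chi(a,z,b)$, the $j$-th has weight
\begin{equation}\label{e:cross2}
\frac{(1-t)\,t^j\,\omega_-(a,b)\,\omega_+(a,b)}{1-t^{m+1}\zeta_-\zeta_+}
\times\begin{cases}
\gamma_-\gamma_+&\text{if }j<p,\\
1&\text{if }j=p,\\
\gamma_-\gamma_+\zeta_-\zeta_+&\text{if }j>p.
\end{cases}
\end{equation}

\smallskip
{\it Turns.} In a {\it simple turn}, either the first column $U$ goes to
the right end and loses one unit of height, with weight $x_b$, or the last
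column $L$ goes to the left end and gains one unit, with weight
$x_a^{-1}$. The column keeps its label.

In a {\it double turn}, allowed when $U$ is taller than $L$ by at least
$2$, both things happen at once. Either $U$ and $L$ keep their labels,
with weight $x_b/x_a$, or they exchange them, with weight $f(a,b)$. Here
$f$ is computed for $(L,U)$ before the turn, but with $d$ equal to the
difference of heights minus one.

\smallskip
Every column keeps its rank under every move. A pass has $m+1$ outcomes
and a crossing has $m^2+4m+2$.

\subsection{Schedules and fillings}\label{ss:schedule}

Call a sequence of heights {\it terminal} if it is weakly decreasing and
its entries differ by at most $1$. A {\it schedule} $\Scal$ for $\mu$ is a
finite sequence of moves that takes $\mu$ to a terminal sequence. A
{\it filling} $\phi$ of $\Scal$ with basement $\sigma$ is a successive
choice of outcomes for these moves, starting from the state
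$(\mu,\sigma)$. If the last state is $(\mu',\sigma')$, we define
\[
\wt(\phi)=\prod_{i=1}^n x_{\sigma'_i}^{\mu'_i}\cdot
\prod_{\text{moves}}(\text{weight of the chosen outcome}).
\]
Let $\Fcal(\Scal,\sigma)$ be the set of these fillings.

Fix a {\it center} $c\in\frac12\ZZ$. A column is {\it high} if its height
is at least $c+1$, and {\it low} if its height is at most $c-1$. The
{\it two-sided schedule} $\Scal_c(\mu)$ repeats the following round as
long as a high or low column remains. Let $U$ be the leftmost high column
and $L$ the rightmost low column; one of them may be absent.
\begin{enumerate}
\item If both are present and $L$ is to the left of $U$, divide the
columns between them into maximal runs. While at least two runs separate
them, each of $U$ and $L$ passes the run nearest to it. Then they cross
the remaining run, or, if none remains, $U$ passes $L$.
\item $U$ passes the maximal runs on its left, one after another, and $L$
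passes those on its right.
\item $U$ and $L$ make a double turn. If only one is present, it makes a
simple turn.
\end{enumerate}
These moves are allowed because no column to the left of $U$ is high and
no column to the right of $L$ is low. Each round decreases
$\sum_i\lfloor|\mu_i-c|\rfloor$.

If $c\in\ZZ$, the process ends with all heights equal to $c$. In this case
one can draw $\mu$ as a diagram with boxes above and below the level $c$.
A round then removes one box from each side that is not yet empty.

If $c\notin\ZZ$, the process ends with all heights equal to
$c\pm\frac12$. We then perform a pass at every pair of adjacent columns
whose heights increase (these pairs are disjoint), and repeat until the
heights are terminal.

We write $\Fcal_c(\mu)=\Fcal(\Scal_c(\mu),\mathrm{id})$.

\subsection{Example}\label{ss:example}

Let $\mu=(-1,0,1)$ and $c=0$. The schedule is a crossing followed by a
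double turn, so there are $7\cdot2$ fillings. Put
\begin{equation}\label{e:abbrev}
g_1=\frac{1-t}{1-qt},\qquad g_2=\frac{1-t}{1-q^2t^2},\qquad
g_3=\frac{1-t}{1-qt^2}.
\end{equation}
The sum of their weights is
\begin{multline*}
\frac{x_3}{x_1}+g_1\Bigl(\frac{x_3}{x_2}+\frac{x_2}{x_1}\Bigr)
+g_1^2\Bigl(\frac{x_1}{x_2}+\frac{x_2}{x_3}\Bigr)
+g_2(t+g_1^2)\frac{x_1}{x_3}\\
+g_3\bigl(t+2g_1+2qt\,g_1^2+q\,g_2(t+g_1^2)\bigr).
\end{multline*}
The substitution $x_i\mapsto x_{4-i}^{-1}$ permutes the fourteen terms.

By contrast, $(0,1,2)$ has one non-attacking filling with monomial
$x_1^2x_3$, but two with the complementary monomial $x_1x_2^2$. The
alcove walk formula has the same imbalance. It replaces the crossing by
three single transpositions, in one of two orders, and in either order one
of these monomials arises once and the other twice.

\subsection{The formula}

\begin{thm}\label{t:main}
Let $\mu\in\ZZ^n$ and $c\in\frac12\ZZ$.
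\begin{itemize}
\item[(a)] We have
\begin{equation}\label{e:main}
E_\mu(x;q,t)=\sum_{\phi\in\Fcal_c(\mu)}\wt(\phi).
\end{equation}
More generally, $E_\mu^\sigma=\sum_{\phi\in\Fcal(\Scal,\sigma)}\wt(\phi)$
for every schedule $\Scal$ for $\mu$ and every $\sigma\in S_n$.
\item[(b)] If $\mu_i+\nu_{n+1-i}=r$ for all $i$, taking mirror images
gives a bijection $\phi\mapsto\phi^*$ from $\Fcal_c(\mu)$ to
$\Fcal_{r-c}(\nu)$ such that $\phi^{**}=\phi$ and
\[
\wt(\phi)(x_1,\ldots,x_n)
=(x_1\cdots x_n)^r\,\wt(\phi^*)(x_n^{-1},\ldots,x_1^{-1}).
\]
\item[(c)] If $\mu\in\NN^n$ and $c=0$, then \eqref{e:main} agrees term by
term with \cite[Theorem 3.5.1]{HHL}.
\end{itemize}
\end{thm}

Adding $1$ to $c$ and to every part multiplies each term by
$x_1\cdots x_n$. So $c=\min\mu$ gives the formula of \cite{HHL}, and
$c=\max\mu$ gives the same formula for the complementary diagram. Taking
$c$ to be the median of the parts gives a formula with no auxiliary
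choices. The median of $\nu$ is then $r-c$, so this formula exhibits
\eqref{e:complement} for every $\mu$, including the self-complementary
ones.

Both kinds of positivity noted in \cite{HHL} persist. Each weight is a
Laurent monomial in $x$, times a monomial in $q,t$, times factors
$(1-t)/(1-q^dt^h)$ with $d,h\ge1$. It therefore has a positive coefficient
when $0<q,t<1$. The factors are drawn from a fixed list, with one for each
pass or double turn and three for each crossing. If we divide $E_\mu$ by
the product of this list and put $q=t^k$ with $k\in\NN$, all coefficients
lie in $\NN[t]$.

\section{Proof of the formula}\label{s:proof}

Call a move {\it valid} if, for every state $s$ to which it applies,
$E(s)$ is the weighted sum of the polynomials $E(s')$ over its outcomes.
We will show that every move is valid.

\subsection{Three relations}

We write $A_a$ for a column $A$ with label $a$, and display only the part
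of a state that changes. The following relations restate
\eqref{e:KS1}--\eqref{e:KS3}; compare \cite{Ale}, \cite{GR}, \cite{MM}.

\begin{lemma}\label{l:rel}
\begin{itemize}
\item[(a)] Permuting the labels within a run does not change $E(s)$.
\item[(b)] If $A$ is immediately followed by a taller column $B$, then
\[
E(A_aB_b)=E(B_bA_a)+f(a,b)\,E(B_aA_b),
\]
where $f$ is computed for $(A,B)$.
\item[(c)] Turns are valid.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $\mu_i=\mu_{i+1}$ and $\sigma_i<\sigma_{i+1}$. Interchanging
these labels raises $\iota$ by one, and multiplies $T_\sigma E_\mu$ by $t$
because of \eqref{e:KS2}.

(b) Let $A$ be in position $i$ and put $\epsilon=\chi(a>b)$. The constant
in \eqref{e:KS1} is $\gamma$, and the quadratic relation gives
\[
T_\sigma(T_i+\gamma)=t^\epsilon\,T_{\sigma s_i}
+\gamma\,(t\zeta)^\epsilon\,T_\sigma.
\]
The first term belongs to the state $B_bA_a$, for which $\iota$ is smaller
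by $\epsilon$. So its coefficient is $1$.

The second term belongs to $B_aA_b$. Here $\sigma$ is unchanged and
$\inv(\rk)$ increases by one. By \eqref{e:chi}, $\inv(\tau)$ increases by
$1-2\epsilon+2\sum_{z\in I}(\chi(a,z,b)-\epsilon)$. By \eqref{e:iota},
$\iota$ then increases by $\sum_{z\in I}\chi(a,z,b)-\epsilon(|I|+1)$.
Since $t\zeta=q^dt^{|I|+1}$, the coefficient is $\gamma\,\omega(a,b)$.

(c) Let $b=\sigma_1$ and $\sigma'=(\sigma_2,\ldots,\sigma_n,b)$. Write
$T_\sigma=T_{b-1}\cdots T_1T_w$, where $w$ fixes $1$. Then $T_w$ commutes
with $x_1$, and $T_wT_1\cdots T_{n-1}=T_1\cdots T_{n-1}T_{w'}$, where $w'$
is obtained from $w$ by replacing each $s_j$ with $s_{j-1}$. Hence
\[
T_\sigma\,x_1T_1\cdots T_{n-1}
=t^{b-1}x_b\,T_b\cdots T_{n-1}T_{w'}=t^{b-1}x_b\,T_{\sigma'}.
\]
With $k=\rk_n(\mu)$, equation \eqref{e:KS3} gives
$T_\sigma E_{\pi(\mu)}=t^{b-k}x_b\,T_{\sigma'}E_\mu$.

The difference $\iota(\pi(\mu),\sigma)-\iota(\mu,\sigma')$ counts the
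columns with rank $>k$ and label $<b$, minus those with rank $<k$ and
label $>b$. This is $(b-1)-(k-1)$. Thus
$E_{\pi(\mu)}^\sigma=x_bE_\mu^{\sigma'}$, so both simple turns are valid.

For a double turn, first turn $U$, with weight $x_b$. It now follows $L$
and is still taller, so (b) applies. Then turn $L$, with weight $x_a^{-1}$
if the labels were kept and $x_b^{-1}$ if they were exchanged.
\end{proof}

Taking mirror images reflects the circle of \S\ref{ss:arcs} together with
its marks. It therefore preserves $\zeta$ and $\gamma$, and the value
$\omega(\bar b,\bar a)$ in the mirror image equals $\omega(a,b)$. In
particular, the system of relations (a), (b) is carried to itself. The
next two lemmas use only these relations.

\subsection{Passes}

\begin{lemma}\label{l:pass}
Passes are valid.
\end{lemma}

\begin{proof}
By the preceding remark, it suffices to treat $RU\to UR$. We use induction
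on $m$, the case $m=1$ being Lemma~\ref{l:rel}(b).

Write $R=R'A$, where the last column $A$ has label $a$, and let $U$ pass
first $A$ and then $R'$. The pair $(A,U)$ has the same data
$\zeta,\gamma,\omega$ as $(R,U)$. For $(R',U)$, the set $I$ acquires the
current label of $A$, and $\gamma$ becomes $\gamma'=(1-t)/(1-t^2\zeta)$.
By Lemma~\ref{l:rel}(a), we may collect the resulting terms according to
the final label $z$ of $U$.

For $z=b$ the coefficient is $1$, and for $z=a$ it is $f(a,b)$. For a
label $z$ of $R'$, it is
\[
\gamma'\,\omega(z,b)\,t^{\chi(z,a,b)}
+\gamma\,\omega(a,b)\cdot\gamma'\,\omega(z,a)\,t^{\chi(z,b,a)}.
\]
By \eqref{e:arcs}, this equals $\gamma'(t+\gamma)\,\omega(z,b)$ if
$\chi(z,a,b)=1$, and $\gamma'(1+\gamma t\zeta)\,\omega(z,b)$ otherwise.
Since
\[
t+\gamma=1+\gamma t\zeta=\frac{1-t^2\zeta}{1-t\zeta},
\]
it is $f(z,b)$ in both cases.
\end{proof}

\subsection{Crossings}

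\begin{lemma}\label{l:cross}
Crossings are valid.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:pass} to the three passes
\[
LRU\to LUR\to ULR\to URL,
\]
and collect terms according to the final labels $a'$ of $L$ and $b'$ of
$U$. The sets $I_\pm$ consist of labels of other columns, so they do not
change.

If $b'\ne a$, then $U$ takes $b'$ in the first pass, no labels are
exchanged in the second, and $L$ takes $a'$ in the third. The coefficient
is \eqref{e:cross1}.

Suppose that $b'=a$. List $Z\cup\{b\}$ as $z_0,\ldots,z_m$, going
clockwise from $a$. Then $b=z_p$, and $a'=z_{p'}$ for some $p'$. In the
first pass $U$ takes some label $z_j$. In the second it exchanges $z_j$
for $a$, and in the third $L$ takes $a'$. The columns with ranks between
those of $L$ and $U$ are those of $R$ together with those labeled by
$I_-\cup I_+$. So the contribution of $j$ is
\begin{equation}\label{e:jterm}
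f_+(z_j,b)\cdot
\frac{(1-t)\,t^j\,\omega_-(a,z_j)\,\omega_+(a,z_j)}{1-t^{m+1}\zeta_-\zeta_+}
\cdot f_-(z_j,a').
\end{equation}

Define $e_+(j)$ to be $1$, $\gamma_+^{-1}$ or $\zeta_+$ according as
$j<p$, $j=p$ or $j>p$. Define $e_-(j)$ in the same way from
$\gamma_-,\zeta_-,p'$. By \eqref{e:arcs}, the expression \eqref{e:jterm}
equals
\begin{equation}\label{e:jterm2}
f_-(a,a')\,f_+(a,b)\,
\frac{(1-t)\,t^j\,e_-(j)\,e_+(j)}{1-t^{m+1}\zeta_-\zeta_+}.
\end{equation}
If $a'=b$, then $p'=p$ and this is \eqref{e:cross2}.

If $a'\ne b$, put $G(j)=t^j\zeta_-^{\chi(j>p')}\zeta_+^{\chi(j>p)}$. Using
$p\ne p'$ and $(1-t)\gamma_\pm^{-1}=1-t\zeta_\pm$, we find that
\[
(1-t)\,t^j\,e_-(j)\,e_+(j)=G(j)-G(j+1)\qquad(0\le j\le m).
\]
These add up to $G(0)-G(m+1)=1-t^{m+1}\zeta_-\zeta_+$. Hence the terms
\eqref{e:jterm2} sum to $f_-(a,a')f_+(a,b)$, which is again
\eqref{e:cross1}.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:conclusion}

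We have $E_0^\sigma=1$ for all $\sigma$. A terminal sequence $\mu'$ is
reduced to $0$ by simple turns, so
$E_{\mu'}^{\sigma'}=\prod_ix_{\sigma'_i}^{\mu'_i}$. Since all moves are
valid, Theorem~\ref{t:main}(a) follows.

For (b) we need one more observation, because the weight of a pass depends
on the labels of columns that take no part in it.

\begin{lemma}\label{l:commute}
If two consecutive passes involve disjoint sets of columns, then for any
choice of outcomes the product of their weights does not depend on their
order.
\end{lemma}

\begin{proof}
Consider an outcome of weight $f(a,b)$, and a column outside the pass with
label $z$. If $a=b$ or $z\notin I$, this column contributes nothing to the
weight, and the number of inversions of $\tau$ involving $z$ is unchanged.
Otherwise it contributes $t^{\chi(a,z,b)}$ to $\omega(a,b)$, and by
\eqref{e:chi} the number of inversions involving $z$ increases by
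$2(\chi(a,z,b)-\chi(a>b))$.

Let $\tau$ and $\tau'$ be the words before and after the pass. It follows
that the weight is $t^{(\inv(\tau')-\inv(\tau))/2}$ times a factor
independent of the labels outside the pass. For two consecutive passes,
the product of these powers of $t$ depends only on the first and last
states.
\end{proof}

Taking mirror images interchanges the two kinds of pass and preserves
their weights. It takes a crossing to a crossing, interchanges the
subscripts $\pm$, and preserves $p$. It therefore preserves
\eqref{e:cross1}, and also \eqref{e:cross2} if we keep $j$ fixed. Labels
that increase along a run still do so in the mirror image. The weight of a
turn changes by the substitution $x_i\mapsto x_{n+1-i}^{-1}$. The final
monomial changes by the same substitution and a factor $(x_1\cdots x_n)^r$.

Finally, high columns for the center $c$ correspond to low columns for the
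center $r-c$, and conversely. Thus the mirror image of $\Scal_c(\mu)$ is
$\Scal_{r-c}(\nu)$, up to reordering passes on disjoint sets of columns.
By Lemma~\ref{l:commute}, this proves Theorem~\ref{t:main}(b).

For (c), we recall the terms of \cite[Theorem 3.5.1]{HHL}. Let
$\mu\in\NN^n$. A non-attacking filling $\theta$ assigns a label to each box
$u=(i,j)$ with $1\le j\le\mu_i$, and has $\theta(i,0)=i$. The entry in $u$
must differ from the entries in the boxes
\begin{equation}\label{e:attack}
(i',j-1)\quad(i'>i,\ \mu_{i'}\ge j-1),\qquad
(i',j)\quad(i'<i,\ \mu_{i'}\ge j).
\end{equation}
The set $\arm(u)$ consists of the boxes of the first kind with
$\mu_{i'}<\mu_i$ and those of the second kind with $\mu_{i'}\le\mu_i$. By
\cite[Proposition 3.6.2 and Lemma 3.6.3]{HHL}, the term belonging to
$\theta$ is
\begin{equation}\label{e:HHL}
\prod_{u=(i,j)}x_{\theta(u)}\,f_u\bigl(\theta(i,j),\theta(i,j-1)\bigr),
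\end{equation}
where $f_u$ is given by \eqref{e:local} with $d=\mu_i-j+1$ and
$I=\theta(\arm(u))$.

In $\Scal_0(\mu)$ there are no low columns. In each round $U$ passes the
run of all columns on its left, if there are any, and then turns. When the
column that started in position $i$ turns for the $j$-th time, write its
label in the box $u=(i,j)$.

By induction, the boxes are filled row by row from the bottom, and from
left to right in each row. Also by induction, the columns to the right of
$U$ at the start of the round for $u$ are those listed in
\eqref{e:attack}, in that order. Their heights are $\mu_{i'}-j+1$ and
$\mu_{i'}-j$, respectively, and their labels are the entries of those
boxes.

The labels available to $U$ are therefore exactly those permitted in a
non-attacking filling. The height of $U$ is $\mu_i-j+1$. The columns ranked
between $U$ and the run it passes are the shorter columns on its right,
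and these correspond to $\arm(u)$. So the round contributes the factor for
$u$ in \eqref{e:HHL}. This completes the proof of Theorem~\ref{t:main}.

\section{Comparison with the one-sided formula}\label{s:compare}

\subsection{Weights with parts of both signs}

To apply \cite{HHL} to $\mu\in\ZZ^n$, one adds a constant to all the parts
of $\mu$ or of its complement to obtain a composition. We call the two
resulting expansions of $E_\mu$ {\it one-sided}. By \eqref{e:attack}, a
composition $\lambda$ has
\begin{equation}\label{e:count}
\prod_{(i,j)}\bigl(1+|\{i'<i:\lambda_{i'}<j\}|
+|\{i'>i:\lambda_{i'}<j-1\}|\bigr)
\end{equation}
non-attacking fillings, where the product is over its boxes.

\begin{prop}\label{p:size}
Fix integer vectors $\alpha$ and $\beta$.
\begin{itemize}
\item[(a)] Let $\mu=(\alpha,0^N,\beta)$ with $N\to\infty$, and put
\[
\kappa=\sum_i|\mu_i|-|\{i:\alpha_i>0\}|-|\{i:\beta_i<0\}|.
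\]
Both $|\Fcal_0(\mu)|$ and the number of monomials in $E_\mu$ are
$\Theta(N^\kappa)$, so the length of \eqref{e:main} is optimal up to a
constant factor. If $\alpha$ has a negative part and $\beta$ a positive
part, both one-sided expansions have at least $2^N$ terms.
\item[(b)] Let $\mu=(g,\alpha,-g)\in\ZZ^n$ with $n\ge4$ and $g\to\infty$.
Then $|\Fcal_0(\mu)|=\Theta((2n^2-4)^g)$, while both one-sided expansions
have $\Theta((2^{n-1}n)^g)$ terms.
\end{itemize}
\end{prop}

\begin{proof}
(a) Adjacent columns of height $0$ are never separated, so the $N$ zeros
stay in one long run, and the number of moves is bounded. A column
traverses this run once before each of its turns. The only exception is
the first turn of a positive column of $\alpha$ or a negative column of
$\beta$. There are thus $\kappa$ traversals. A pass of the long run has
$O(N)$ outcomes, and a crossing of it, which counts as two traversals, has
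$O(N^2)$. Other moves have $O(1)$ outcomes. Hence
$|\Fcal_0(\mu)|=O(N^\kappa)$.

Conversely, choose $\kappa$ of the labels initially on the $N$ zeros. Take
a different one at each traversal, and make no other exchanges. Each
chosen label takes part in exactly one turn, and the other $N-\kappa$ take
part in none. This produces $\binom N\kappa$ distinct monomials, and by
positivity none of them cancels.

Under the last hypothesis, the top box of each of the $N$ middle columns
contributes a factor of at least $2$ to \eqref{e:count}, in either
expansion.

(b) All but boundedly many rounds start from a state $LRU$ in which $R$
has $n-2$ columns, and there are $g-O(1)$ such rounds. Each consists of a
crossing with $n^2-2$ outcomes and a double turn.

In either one-sided diagram, $g-O(1)$ rows have $n-1$ boxes with two
choices each, and $g-O(1)$ rows have one box with $n$ choices. The
remaining rows contribute a bounded factor.
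\end{proof}

For partitions, the multiline queues of \cite{CMW} already remove much of
the redundancy that equal parts cause in case (a). In case (b), the parts
may all be distinct.

\subsection{A schedule without a center}

The formula centered at the median is not always the shortest. In
\S\ref{ss:example} it has $14$ terms, against $12$ non-attacking fillings.
The loss is greater when many distinct high and low columns must pass one
another. For such weights there is a second symmetric schedule, whose
length obeys a bound of the same form as the bound $n^{|\mu|}$ for
non-attacking fillings.

\begin{prop}\label{p:sweep}
Every $\mu\in\ZZ^n$ has an explicit schedule with at most $(2n)^{n(D+1)}$
fillings, where $D=\max\mu-\min\mu$, such that Theorem~\ref{t:main}(b)
holds for these schedules. For a self-complementary composition with
smallest part $0$, the bound is $(2n)^{2|\mu|+n}$.
\end{prop}

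\begin{proof}
Repeat the following round until the heights are terminal. Here
{\it tallest} and {\it shortest} refer to the heights at the start of the
round.
\begin{enumerate}
\item In the first $\lfloor n/2\rfloor$ positions, working from left to
right, each column that is not shortest passes the run of shortest columns
on its left. Do the mirror image of this in the last $\lfloor n/2\rfloor$
positions. The state is now $ABXCA'$, where $B$ and $C$ are the runs of
shortest and tallest columns just collected, and $X$ is the middle column
if $n$ is odd. If $X$ is shortest or tallest, absorb it into $B$ or $C$.
\item The last column of $B$ and the first column of $C$ cross $X$, or
pass each other if $X$ is absent. They then pass the rest of $C$ and of
$B$, respectively. Repeat with the remaining columns until $B$ or $C$ is
exhausted, and let $X$ pass what is left. This gives $ACXBA'$.
\item Working from right to left, each column of $A$ that is not tallest
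passes the run of tallest columns on its right. Do the mirror image of
this in $A'$. All tallest columns are now at the left end and all shortest
ones at the right end. If their heights differ by $1$, stop.
\item Make a double turn. Let the new first column pass the remaining
tallest columns, and the new last column pass the remaining shortest ones.
Repeat until one kind is exhausted, and give the rest of the other kind
simple turns.
\end{enumerate}
Passes of empty runs are omitted. The description is its own mirror image,
up to reordering disjoint passes, so the proof of Theorem~\ref{t:main}(b)
applies.

A full round reduces the difference between the extreme heights by $2$, so
there are at most $(D+1)/2$ rounds. A round contains at most $n/2$ central
moves in step (2), with at most $7$ outcomes each, and at most $n/2$
double turns. Apart from these, each column makes at most two passes, with
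at most $n$ outcomes each. So a round has at most
$14^{n/2}n^{2n}\le(2n)^{2n}$ outcomes. In the self-complementary case,
$nD=2|\mu|$.
\end{proof}

\section{Other root systems}\label{s:roots}

\subsection{The recurrence}

Consider a reduced irreducible root system with weight lattice $P$, Weyl
group $W$, simple roots $\alpha_i$ $(i\ne0)$, and half sum of positive
roots $\rho$. Let $-\alpha_0$ be the highest short root. For all $i$,
including $i=0$, put
\[
a_i(\mu)=\langle\mu,\alpha_i^\vee\rangle+\delta_{i0},\qquad
s_i(\mu)=\mu-a_i(\mu)\alpha_i.
\]
The $s_i$ are the simple reflections of $\widehat W=P\rtimes W$. We write
$\bar u$ for the linear part of $u\in\widehat W$.

For $\mu\in P$, let $y_\mu$ be the shortest element of $\widehat W$ with
$y_\mu(0)=\mu$, and put $v_\mu=\bar y_\mu^{-1}$. Thus $v_\mu$ is the
shortest element of $W$ that makes $\mu$ antidominant. Define
\[
z_i(\mu)=q^{-a_i(\mu)}\,t^{\langle\rho,\,v_\mu\alpha_i^\vee\rangle}.
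\]
Call a node $i$ of the affine Dynkin diagram {\it negative} if
$a_i(\mu)<0$ and {\it null} if $a_i(\mu)=0$. We use the following standard
facts; see \cite[\S2.4]{Mac}. If $i$ is negative, then
$y_\mu=s_iy_{s_i(\mu)}$ with lengths adding, and $z_i(\mu)=q^dt^h$ with
$d,h\ge1$. If $i$ is null, then $s_iy_\mu=y_\mu s_j$ and
$v_\mu\alpha_i=\alpha_j$ for some $j\ne0$, so that $z_i(\mu)=t$.

Let $E_\mu$ be the monic non-symmetric Macdonald polynomial with all Hecke
parameters equal to $t$. In the notation of \cite[\S\S2--3]{RY}, let
$F(u,\mu)=X^u\tau^\vee_{y_\mu}\mathbf 1$ for $u\in\widehat W$. We need
only that $F(1,\mu)=t^{\ell(v_\mu)/2}E_\mu$, together with three
relations. If $i$ is negative and $z=z_i(\mu)$, then
\begin{equation}\label{e:F1}
F(u,\mu)=F(us_i,s_i(\mu))
+t^{-1/2}\,\frac{1-t}{1-z}\,z^{\chi(\bar u\alpha_i<0)}\,F(u,s_i(\mu)).
\end{equation}
If $i$ is null and $\bar u\alpha_i>0$, then
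\begin{equation}\label{e:F2}
F(us_i,\mu)=t^{1/2}F(u,\mu).
\end{equation}
If no node is negative, then
\begin{equation}\label{e:F3}
F(u,\mu)=t^{\ell(\bar uv_\mu^{-1})/2}\,x^{u(\mu)}.
\end{equation}
Equations \eqref{e:F1} and \eqref{e:F3} are the inductive step and the
initial case of the Ram--Yip formula. Equation \eqref{e:F2} expresses
$\tau_i^\vee\tau_{y_\mu}^\vee\mathbf 1
=\tau_{y_\mu}^\vee\tau_j^\vee\mathbf 1=0$.

\subsection{Strings}

A {\it string} for $\mu$ is a subdiagram of type $A_k$, with nodes
$i_1,\ldots,i_k$ in order, in which one or both ends are negative and all
other nodes are null. We identify the group generated by
$s_{i_1},\ldots,s_{i_k}$ with $S_{k+1}$.

Given $u\in\widehat W$, associate to the string a row of $k+1$ columns, in
which column $j+1$ is taller than column $j$ by $-a_{i_j}(\mu)$. Label
them by the permutation $\sigma\in S_{k+1}$ such that, for $j<j'$,
\[
\sigma_j<\sigma_{j'}\iff
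\bar u(\alpha_{i_j}+\cdots+\alpha_{i_{j'-1}})>0.
\]
This row has the form $RU$, $LR$ or $LRU$. Apply the corresponding pass or
crossing of \S\ref{ss:moves}, but at each negative node $i$ use the data
\[
\zeta=z_i(\mu)/t,\qquad \omega(a,b)=\zeta^{\chi(a>b)},
\]
with $\gamma$ and $f$ derived from them as in \eqref{e:local}.

The permutation of the columns takes $\mu$ to a weight $\mu'$. Suppose an
outcome has labels $\sigma'$ when read from left to right, and $\tau'$
when read in the original order of the columns. We say that it takes $u$
to $u'=u\sigma^{-1}\sigma'$, and we multiply its weight by
$t^{(\inv(\sigma)-\inv(\tau'))/2}$.

Reading the string backwards replaces the row by its mirror image. By
\S\ref{ss:conclusion}, the weighted outcomes do not depend on the
direction chosen.

\begin{lemma}\label{l:string}
$F(u,\mu)$ is the weighted sum of the $F(u',\mu')$ over the outcomes of
any string.
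\end{lemma}

\begin{proof}
Give the $k+1$ columns ranks equal to their original positions. Consider
any rearrangement of them that keeps columns of equal height in order,
with any labeling $\sigma'$. It determines $\mu'$, $u'$ and $\tau'$ as
above. Attach to it the polynomial $t^{-\inv(\tau')/2}F(u',\mu')$.

Suppose that columns of ranks $j<j'$ are adjacent, in this order, at the
node $i$. We have $v_{s_l(\lambda)}=v_\lambda\bar s_l$ whenever $l$ is
negative for $\lambda$. It follows that
$z_i(\mu')=z_{i_j}(\mu)\cdots z_{i_{j'-1}}(\mu)$. This is $t^{j'-j}$ times
the product of the parameters $\zeta$ at the intervening negative nodes.
Also, $\bar u'\alpha_i<0$ exactly when the two labels decrease.

Now \eqref{e:F2} becomes Lemma~\ref{l:rel}(a). By the count of
$\inv(\tau)$ in the proof of Lemma~\ref{l:rel}(b), equation \eqref{e:F1}
becomes Lemma~\ref{l:rel}(b), with $q^d$ replaced by the product of
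parameters $\zeta$ just described. The proofs of Lemmas~\ref{l:pass} and
\ref{l:cross} use nothing else.
\end{proof}

\subsection{The formula}

A {\it schedule} for $\mu\in P$ is a sequence of strings that takes $\mu$
to a weight $\mu^0$ with no negative node. A {\it filling} $\phi$ is a
successive choice of outcomes, starting from $u=1$. Let $u_\phi$ be the
element it ends at, and $w(\phi)$ the product of the weights chosen.

We define a {\it canonical schedule} as follows. A positive linear
combination of the functions $a_i$ is identically $1$. So the negative and
null nodes form a proper subdiagram, whose components are trees. For each
component $K$ that contains a negative node, select strings by this rule:
\begin{itemize}
\item If $K$ is itself a string, select $K$.
\item Otherwise, select the center of each component of the set of
negative nodes in $K$. The center of a tree is a node or an edge. If it is
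a multiple edge, select only the end whose root is longer.
\end{itemize}
The selected strings are disjoint and non-adjacent. A move on one of them
changes neither the labels nor the data of another, so their order is
immaterial. Perform them all, and repeat. Each move decreases
$\ell(y_\mu)$, so the process ends.

\begin{thm}\label{t:roots}
For every reduced irreducible root system, every $\mu\in P$ and every
schedule for $\mu$,
\begin{equation}\label{e:roots}
E_\mu(x;q,t)=\sum_\phi x^{u_\phi(\mu^0)}\,
t^{(\ell(\bar u_\phi v_{\mu^0}^{-1})-\ell(v_\mu))/2}\,w(\phi).
\end{equation}
Each term has a positive coefficient for $0<q,t<1$. There are at most
$2^{\ell(y_\mu)}$ terms, the number in the Ram--Yip formula, and fewer if
some string has more than one node. For the canonical schedule, every
automorphism $\psi$ of the finite Dynkin diagram carries the terms for
$\mu$ bijectively to the terms for $\psi(\mu)$.
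\end{thm}

\begin{proof}
The formula follows from Lemma~\ref{l:string} and \eqref{e:F3}. Each
$w(\phi)$ is a monomial times factors $(1-t)/(1-q^dt^h)$ with $d,h\ge1$,
which gives positivity.

A pass of a run of $m$ columns lowers $\ell(y_\mu)$ by $m$ and has
$m+1\le2^m$ outcomes, with equality only for $m=1$. A crossing lowers
$\ell(y_\mu)$ by $2m+1$ and has $m^2+4m+2<2^{2m+1}$ outcomes. This proves
the bound.

Finally, $\psi$ extends to the affine diagram by fixing the node $0$. It
preserves $\rho$, lengths and positive roots. It therefore carries the
strings selected for $\mu$, with their data, to those selected for
$\psi(\mu)$. It may reverse strings or permute those selected at the same
stage, but neither operation affects the weighted outcomes.
\end{proof}

Other schedules may be used when brevity matters more than symmetry. For
example, take $\mu=-\varpi_1$ in type $E_6$, with Bourbaki's numbering. The
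strings
\[
(1,3,4,5,6),\quad(2,4,5),\quad(3,4,2),\quad(1,3,4,5,6)
\]
form a schedule with $6\cdot4\cdot4\cdot6=576$ fillings, against $2^{16}$
alcove walks. We have not determined the shortest schedule in general, and
we do not claim that the canonical one attains it.

\section*{Appendix: table for the weights of the roots of $GL_3$}

We list \eqref{e:main} with $c=0$, in the notation \eqref{e:abbrev} and
without simplification. The remaining root $(-1,0,1)$ is treated in
\S\ref{ss:example}.
\begin{align*}
E_{(1,0,-1)}&=\frac{x_1}{x_3}+q\,g_3\\
E_{(0,1,-1)}&=\frac{x_2}{x_3}+g_1\frac{x_1}{x_3}+q\,g_3(t+g_1)\\
E_{(1,-1,0)}&=\frac{x_1}{x_2}+g_1\frac{x_1}{x_3}+q\,g_3(t+g_1)\\
E_{(0,-1,1)}&=\frac{x_3}{x_2}+g_1\frac{x_1}{x_2}+g_2\frac{x_2}{x_3}
+g_1g_2\frac{x_1}{x_3}+g_3\bigl(1+qt\,g_1+q\,g_2(t+g_1)\bigr)\\
E_{(-1,1,0)}&=\frac{x_2}{x_1}+g_1\frac{x_2}{x_3}+g_2\frac{x_1}{x_2}
+g_1g_2\frac{x_1}{x_3}+g_3\bigl(1+qt\,g_1+q\,g_2(t+g_1)\bigr)
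\end{align*}

\end{document}
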